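\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Fact{\textsf{Fact}}
\newcommand\DPLL{\textsf{DPLL}}
\newcommand\var{\textsf{var}}
\newcommand\ws{\mathsf s}
\newcommand\wc{\mathsf c}
\newcommand\wq{\mathsf p}

\title{\textsc{Primality \& Clause Learning:}\\
       \textsc{an exponential lower bound for resolution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

This paper shows that resolution has no short proofs of primality.
Consider the propositional formula stating that an array multiplier
outputs $N$ on two inputs greater than $1$. We prove that there is
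$\varepsilon>0$ such that, for every large $n$, at least
$2^{n-O(n/\log n)}$ primes $N<2^n$ give a formula whose resolution
refutations all have size at least $2^{n^\varepsilon}$. Clause-learning
SAT-solvers therefore take exponential time on these formulae, whatever
their heuristics for decisions, learning and restarts. The result is
unconditional, and the shape of the refutations is unrestricted.

The proof has two parts. The first is a lower bound for heavily
overdetermined systems of cardinality constraints whose partial sums are
named by extra variables. The second finds such a system inside the
multiplier, while prescribing so few bits of $N$ that a theorem of
Bourgain allows $N$ to be prime.

\section*{Introduction}

A proof-search procedure can be slow on a formula for two reasons.
\begin{itemize}
\item A short proof exists, but the strategy misses it. The architecture
  of Graham-Lengrand~\cite{GL14} is designed for this situation. It
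  presents the \DPLL\ procedure as bottom-up search in a focussed sequent
  calculus, recovers lemma learning by memoisation, and leaves heuristic
  choices to exchangeable plugins.
\item No short proof exists, and then no heuristic can help. Runs of
  \DPLL\ with backjumping, clause learning and restarts translate into
  resolution refutations~\cite{BKS04}, so this diagnosis follows from a
  lower bound for resolution.
\end{itemize}

For integer multiplication it has long been unclear which reason applies.
The basic test case fixes the output of a multiplier circuit to a number
$N$ and asks for two non-trivial inputs. Cook and Mitchell~\cite{CM97}
proposed factoring as a source of hard SAT instances, and experiments
confirm that solvers do badly on it~\cite{MV19}. When $N$ is prime the
formula is unsatisfiable, and a refutation is a proof of primality.
Kraj\'\i\v cek and Pudl\'ak~\cite{KP98} raised the question of the length
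of such proofs, for systems much stronger than resolution.

Poor performance in experiments does not settle the matter: Beame and
Liew~\cite{BL19} found polynomial-size resolution proofs for the
commutativity of multipliers, which had been conjectured to be hard. The
first lower bound in unrestricted resolution for a natural formula about
multiplication is very recent. It is due to Liew~\cite{Lie26}, concerns
associativity, and is the closest earlier work. For primality, we know of
no earlier super-polynomial bound, even for tree-like resolution.

We prove an exponential one (Theorem~\ref{th:main}). Thus, although
primality is decidable in polynomial time~\cite{AKS04}, clause learning
cannot establish it efficiently from the schoolbook multiplier.

\bigskip

Like Liew, we only use input bits whose positions are multiples of some
$w$, so that the circuit behaves as a multiplier of polynomials. His
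reduction then gives one input of each inner multiplier a fixed sparse
value, and makes it express a matching principle. Two obstacles prevent
this for primality.
\begin{itemize}
\item If one factor is fixed, unit propagation performs the division,
  starting from the lowest bit. Both factors must therefore contain
  unknowns, and the two ends of the product, where few partial products
  meet, need a special construction.
\item Most bits of a prime cannot be chosen. Every part of the product
  must be able to adapt to the bits that it is given, and this leads to
  systems with polynomially more equations than unknowns. The size--width
  relation of~\cite{BSW01} says nothing about them, because the circuit
  has too many wires.
\end{itemize}

Section~\ref{sec:formula} defines the formula and states the result.
Section~\ref{sec:counting} deals with the second obstacle by an abstract
lower bound. It belongs to the line of work on pseudorandom generators in
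proof complexity~\cite{ABRW04,Raz15,Sok22}, and adapts the expansion
argument of~\cite{BSW01} and the switching lemma of~\cite{SBI04}.
Section~\ref{sec:poly} deals with the first obstacle by constructing two
polynomials with unknown coefficients. Section~\ref{sec:back} feeds them to
the multiplier and chooses the prime.

\section*{Notations and prerequisites}

\begin{itemize}
\item Resolution. A \emph{refutation} of a CNF is a sequence of clauses
  ending with the empty clause, each being a clause of the CNF or the
  resolvent $C_1\vee C_2$ of two earlier clauses $C_1\vee z$ and
  $C_2\vee\neg z$. Its \emph{size} is the number of clauses.
\item Assignments. Truth values are $0$ and $1$. For a partial assignment
  $\beta$, we write $|\beta|$ for the number of variables that it sets. A
  branch of a decision tree is identified with a partial assignment.
\item Sets. Intervals are intervals of integers. The number of
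  \emph{repetitions} in a family of finite sets is the sum of their sizes
  minus the size of their union. It does not increase when the sets are
  replaced by subsets.
\item Number theory. We use the following two results.
\end{itemize}

\begin{theorem}[Primes with prescribed bits~\cite{Bou15}]\label{th:bourgain}
  There is $\eta>0$ such that, for $\nu$ large and any values prescribed
  for $t<\eta\nu$ of the bits in positions $1,\dots,\nu-1$, the number of
  primes below $2^\nu$ having those bits is $\Theta(2^{\nu-t}/\nu)$.
\end{theorem}

\begin{theorem}[Sets with distinct triple sums~\cite{BC62}]\label{th:bc}
  For every $t$ there is a set of $t$ integers in $[0,O(t^3)]$, containing
  $0$, in which every sum of three elements (not necessarily distinct)
  determines its summands up to order.
\end{theorem}

\section{Primality as a propositional problem}\label{sec:formula}

We use the shift-and-add multiplier, whose $j$th row adds $2^jy_jx$ to an
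accumulator.

\begin{definition}[The factoring formula]\label{def:fact}
  Let $N\ge2$ have $\nu$ bits. The input variables are
  $x_0,\dots,x_{\nu-1}$ and $y_0,\dots,y_{\nu-1}$, with $x_i$ read as $0$
  for other indices. For $0\le j<\nu$ and $0\le k<2\nu$, the \emph{cell}
  $(j,k)$ consists of the equations
  \[
  \wq_{j,k}=x_{k-j}\,y_j,
  \qquad
  \ws_{j,k}+\wq_{j,k}+\wc_{j,k}=\ws_{j+1,k}+2\,\wc_{j,k+1}.
  \]
  A cell may also define a bounded number of variables of its own as
  Boolean functions of $\ws_{j,k}$, $\wq_{j,k}$ and $\wc_{j,k}$. The CNF
  $\Fact(N)$ contains
  \begin{itemize}
  \item for each cell, all clauses over its variables that follow from its
    equations and definitions;
  \item unit clauses stating that $\ws_{0,k}=0$, that $\wc_{j,0}=0$, and
    that $\ws_{\nu,k}$ is bit $k$ of $N$;
  \item the clauses $x_1\vee\dots\vee x_{\nu-1}$ and
    $y_1\vee\dots\vee y_{\nu-1}$.
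  \end{itemize}
\end{definition}

The formula has size $O(\nu^2)$, and it is unsatisfiable exactly when $N$
is prime. The usual gate-by-gate encodings of this circuit are subsets of
it, so lower bounds apply to them too.

\begin{theorem}[Primality is hard for resolution]\label{th:main}
  Let $\varepsilon=1/20000$. For every sufficiently large $n$, there are at
  least $2^{n-O(n/\log n)}$ primes $N<2^n$ such that every refutation of
  $\Fact(N)$ has size at least $2^{n^\varepsilon}$. This remains true if
  the unit clauses $\neg y_j$, for $j\ge\sqrt n$, are added to the formula.
\end{theorem}

The last sentence says that it is already hard to exclude the divisors
below $2^{\sqrt n}$. Since conflict analysis derives each learnt clause in
$O(n^2)$ resolution steps, a clause-learning solver goes through
$\Omega(2^{n^\varepsilon}/n^2)$ conflicts on these formulae.

\section{Counting systems are hard for resolution}\label{sec:counting}

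This section does not mention multiplication. Section~\ref{sec:systems}
states the lower bound. Section~\ref{sec:pieces} applies a random
restriction and breaks the equations into short pieces.
Section~\ref{sec:trees} shows that clauses then have shallow decision trees,
and Section~\ref{sec:walk} concludes.

\subsection{Systems and interpretations}\label{sec:systems}

\begin{definition}[Counting systems]\label{def:system}
  A \emph{line} is an equation $a_1+\dots+a_\ell=T$ over the integers, in
  Boolean unknowns, whose \emph{terms} $a_i$ are products of at most two
  factors of the form $u$ or $1-u$. Terms are ordered, and are counted as
  occurrences. We write $\var(g)$ for the set of variables of a line $g$.

  A term is \emph{private} in a set $I$ of lines if it is a single variable
  that occurs in no other term of $I$. A
  \emph{$(\gamma,D,r)$-system} is a non-empty family of lines such that
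  \begin{enumerate}
  \item every line has $D\le\ell<2D$ and $\ell/7\le T\le6\ell/7$;
  \item in every set $I$ of at most $r$ lines, at most $\gamma|I|$ terms
    are not private.
  \end{enumerate}
\end{definition}

\begin{definition}[Wires and interpretations]
  A \emph{wire} is either
  \begin{itemize}
  \item a Boolean function of at most one variable, in which case it is
    \emph{elementary}; or
  \item a Boolean function of the pair $(a_1+\dots+a_{i-1},\ a_i)$, for a
    line $g$ and an index $i$, in which case it is \emph{attached} to $g$.
  \end{itemize}
  An \emph{interpretation} of a CNF $\Phi$ maps its variables to wires, so
  that for every clause $C$ of $\Phi$ there is a line $g$ with the
  following properties: the wires of $C$ are elementary or attached to $g$,
  and $C$ is true under every assignment satisfying $g$.
\end{definition}

\begin{theorem}[Lower bound for counting systems]\label{th:counting}
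  For every integer $\gamma\ge1$ and every $0<\delta\le1$, there is
  $D\ge42$ such that the following holds for large $n$. If $\Phi$ has an
  interpretation in a $(\gamma,D,r)$-system with at most $n^2$ lines and
  $r\ge n^\delta$, then every refutation of $\Phi$ has size at least
  $2^{n^{\delta/2}}$.
\end{theorem}

For the proof we fix the following constants, in this order:
\[
\begin{array}{lll}
B=14\gamma+14, & \kappa=B+4\gamma, & J=\lceil12\kappa^2/\delta\rceil,\\[3pt]
\Delta=(J+1)(2B+J),\quad & H=(\Delta+1)B,\quad & D=4H(J+1).
\end{array}
\]
The order reflects the difficulty of the proof. A line must be long enough
to survive $J$ of its terms being fixed. The switching lemma, however, only
copes with wires that depend on $\kappa$ variables, and $\kappa$ is much
smaller than $J$. We reconcile the two by prescribing some partial sums,
with values that depend on the restriction.

\subsection{Restrictions and pieces}\label{sec:pieces}

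Let $p=n^{-\delta/(4\kappa^2)}$. The random restriction $\rho$ sets each
variable of the system, independently and with probability $p$, to a
uniformly random value. In addition, each line receives an independent fair
\emph{coin} showing \textsf{left} or \textsf{right}.

A term of a line $g$ is \emph{irregular} if it is not private in $\{g\}$.
There are at most $\gamma$ such terms. Each other term is a variable, and
we call it \emph{fixed} if $\rho$ sets it, and \emph{free} otherwise. We say
that $\rho$ is \emph{good} if no line has more than $J$ fixed terms. This
fails with probability at most $n^2(2Dp)^J=O(1/n)$.

\begin{definition}[Cuts, pieces and scans]
  Consider a line $a_1+\dots+a_\ell=T$ and let
  $t_i=\lfloor iT/\ell\rfloor$.

  A \emph{cut} is a pair $(i,\sigma)$, read as the statement
  $a_1+\dots+a_i=\sigma$. Two cuts $(i,\sigma)$ and $(i',\sigma')$ with
  $i<i'$ delimit the \emph{piece} $a_{i+1}+\dots+a_{i'}=\sigma'-\sigma$. If
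  the piece has $f$ free terms and its fixed terms add up to $e$, it is
  \emph{robust} when
  \[ \gamma\le\sigma'-\sigma-e\le f-\gamma . \]

  The \emph{left scan} starts with the cut $(0,0)$. From $(i,\sigma)$, it
  moves to the least multiple $i'\le\ell$ of $B$ such that $(i,i']$ contains
  at least $2\gamma$ free terms, and stops if there is none. Among the
  values $\sigma'$ that make the piece robust, it takes the closest to
  $t_{i'}$. The \emph{right scan} starts with $(\ell,T)$ and moves
  downwards through multiples of $B$ by the same rule.

  A multiple $i$ of $B$ is \emph{quiet} if $H\le i\le\ell-H$ and no fixed
  term has its index in $(i-H,i+H]$.
\end{definition}

\begin{lemma}[The scans meet]\label{lem:scan}
  In a line with at most $J$ fixed terms,
  \begin{enumerate}
  \item every piece of either scan has fewer than $2\gamma+B$ free terms;
  \item both scans contain the cut $(i,t_i)$ for every quiet $i$;
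  \item there is a quiet position $\le\ell/2$ and a quiet position
    $\ge\ell/2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The multiples of $B$ divide the line into blocks of $B$ terms, the last
  of which may be shorter. Without the block that was scanned last, a piece
  has fewer than $2\gamma$ free terms. This gives point~1, and shows that a
  piece has length at most $3\gamma+J+B\le2B+J$.

  For point~2, call $|\sigma-t_i|$ the error of the cut $(i,\sigma)$. It is
  initially $0$, and across a piece it grows by at most the length of the
  piece. Suppose that the scan enters a piece by a full block with no fixed
  term. This block has at least $B-\gamma$ free terms, so it is the whole
  piece, and every sum in $[\gamma,B-2\gamma]$ is robust. Across the block,
  $t_i$ changes by an amount between $B/7=2\gamma+2$ and
  $6B/7=B-2\gamma-2$. Hence the error decreases by at least $1$, or stays
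  $0$.

  At most $J+1$ pieces of a scan are not of this kind, so the error never
  exceeds $\Delta$. If $i$ is quiet, the $\Delta+1$ blocks scanned just
  before $i$ are full and have no fixed term. The first of them ends a
  piece, and the other $\Delta$ bring the error down to $0$.

  For point~3, the choice of $D$ ensures that each of $[H,\ell/2]$ and
  $[\ell/2,\ell-H]$ contains $J+1$ multiples of $B$ spaced $2H$ apart. A
  fixed term prevents at most one of them from being quiet.
\end{proof}

\begin{definition}[The pieces of a line]
  Consider a line with at most $J$ fixed terms. Its \emph{meeting point} is
  the least quiet position $\ge\ell/2$ if its coin shows \textsf{right}, and
  the greatest quiet position $\le\ell/2$ otherwise. Its \emph{pieces} are
  those of the left scan up to the meeting point, and those of the right
  scan down to the meeting point.
\end{definition}

By Lemma~\ref{lem:scan}, the pieces partition the terms of the line.
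Together they imply the line, as well as all the cuts that delimit them.

From now on, total assignments extend $\rho$ and partial assignments are
compatible with $\rho$. When $\rho$ is good, a partial assignment $\beta$ is
\emph{consistent} if every set of at most $r/2$ pieces is satisfied by some
extension of $\beta$.

\begin{lemma}[Extension]\label{lem:ext}
  Assume that $\rho$ is good. The empty assignment is consistent. A
  consistent $\beta$ with $|\beta|\le r/2$ can be extended consistently to
  any further variable.
\end{lemma}
\begin{proof}
  Let $I$ be a minimal set of pieces that no extension of $\beta$
  satisfies, and assume $|I|\le r$. We claim that $|I|\le|\beta|$.

  Call a term of $I$ \emph{usable} if it is free, is not set by $\beta$, and
  is private in the set of lines that the pieces of $I$ come from. At most
  $\gamma|I|+|\beta|$ terms of $I$ are neither fixed nor usable.

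  Suppose that some piece has at most $\gamma$ such terms. By minimality we
  can satisfy the other pieces. The terms in question then contribute
  between $0$ and $\gamma$ to our piece, which has at least $f-\gamma$
  usable terms. By robustness we can reset these so as to satisfy the
  piece, and this does not affect the other pieces. That is impossible, so
  $(\gamma+1)|I|\le\gamma|I|+|\beta|$, which proves the claim.

  For empty $\beta$, the claim gives consistency. For consistent $\beta$
  with $|\beta|\le r/2$, it shows that every set of at most $r$ pieces is
  satisfied by an extension of $\beta$. If both values of a further variable
  were inconsistent, the union of the two witnessing sets would contradict
  this.
\end{proof}

\subsection{Decision trees for clauses}\label{sec:trees}

The next lemma is the small-restriction switching lemma of~\cite{SBI04},
with coins added. The proof follows theirs.

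\begin{lemma}[Switching]\label{lem:switch}
  Let $\mathcal T$ be a finite family of partial assignments, each setting
  at most $\kappa$ variables. Assume that $\mathcal T$ is divided into
  classes of size at most $Q=2^{\kappa+1}$, and that each member is declared
  \emph{lucky} with probability at least $1/2$, independently across
  classes and independently of $\rho$. Let $K=1+3\kappa Q(2/p)^\kappa$ and
  $\lambda\ge1$.

  With probability at least $1-e^{-\lambda}$, there is a decision tree of
  depth at most $\lambda K^\kappa$ such that, for every branch $\beta$
  compatible with $\rho$, either $\beta\cup\rho$ contains a lucky member, or
  every member is contained in or contradicted by $\beta\cup\rho$.
\end{lemma}
\begin{proof}
  We show by induction on $j\le\kappa$ that depth $\lambda(K^j-1)$ suffices
  if members set at most $j$ variables. The case $j=0$ is trivial. Let
  $s=\lceil2\lambda(2/p)^\kappa\rceil$, and take a maximal set of non-empty
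  members with pairwise disjoint domains.

  If it has at least $Qs$ members, choose $s$ of them from distinct classes.
  Each is lucky and contained in $\rho$ with probability at least
  $(p/2)^\kappa/2$, independently of the others. So the tree of depth $0$
  works, except with probability $e^{-\lambda}$.

  Otherwise the union $S$ of their domains has size at most
  $\kappa Qs\le\lambda(K-1)$, and meets the domain of every non-empty
  member. Query $S$. For each outcome, discard the members that it
  contradicts, erase $S$ from the others, and apply the induction
  hypothesis with $\lambda K$ in place of $\lambda$. The failure probability
  is at most $2^{\lambda(K-1)}e^{-\lambda K}\le e^{-\lambda}$, and the depth
  is at most $\lambda(K-1)+\lambda K(K^{j-1}-1)=\lambda(K^j-1)$.
\end{proof}

\begin{definition}[Deciding a clause]
  A partial assignment $\beta$ \emph{verifies} (resp.\ \emph{refutes}) a
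  literal of $\Phi$ if the literal is true (resp.\ false) under every
  extension of $\beta$ that satisfies the pieces of the line to which its
  wire is attached. For an elementary wire no pieces are involved.

  A decision tree \emph{decides} a clause if each branch compatible with
  $\rho$ either verifies one of its literals or refutes all of them.
\end{definition}

\begin{lemma}[Clauses have shallow trees]\label{lem:trees}
  There is $h=O(n^{3\delta/4}\log n)$ such that, for every clause $C$ over
  the variables of $\Phi$, the probability that $\rho$ is good but no tree
  of depth at most $h$ decides $C$ is $O(e^{-n^{\delta/2}}\log n)$.
\end{lemma}
\begin{proof}
  Fix a family $\mathcal W$ of $O(\log n)$ sets of variables such that, for
  every line $g$ and every $S\subseteq\var(g)$, some $W\in\mathcal W$ has
  $W\cap\var(g)=S$. Uniformly random sets will do, since there are at most
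  $n^22^{4D}$ pairs $(g,S)$ and a random set suits a given pair with
  probability at least $2^{-4D}$.

  \medskip\noindent\emph{The tree.}
  Fix $W\in\mathcal W$ and condition on $\rho$ outside $W$. Consider triples
  $(g,\tau,d)$, where $g$ is a line with $|W\cap\var(g)|\le\kappa$, $\tau$
  is an assignment to $W\cap\var(g)$, and
  $d\in\{\textsf{left},\textsf{right}\}$. Such a triple is a \emph{trigger}
  if some literal of $C$ attached to $g$ has the following property.
  \begin{quote}
    Let $\rho'$ be any restriction that agrees with $\rho$ outside $W$, is
    compatible with $\tau$, and fixes at most $J$ terms of $g$. Then $\tau$
    verifies the literal when the restriction is $\rho'$ and the coin of $g$
    shows $d$.
  \end{quote}
  The set of triggers depends only on $\rho$ outside $W$. Declare a trigger
  lucky if the coin of $g$ does show $d$, and group the triggers into
  classes by their lines. We apply Lemma~\ref{lem:switch} to the assignments
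  $\tau$, with $\lambda=n^{\delta/2}$.

  We do this for every $W$, and once more for the one-variable assignments
  that make an elementary literal of $C$ true, these being always lucky. We
  then run the $O(\log n)$ trees one after the other. Each has depth
  $O(\lambda p^{-\kappa^2})=O(n^{3\delta/4})$, so the depth and the failure
  probability are as stated.

  \medskip\noindent\emph{The tree decides $C$.}
  Assume that $\rho$ is good, and let $\beta$ be a branch compatible with
  it. If $\beta\cup\rho$ contains a lucky member of one of the families,
  then $\beta$ verifies a literal of $C$. Otherwise $\beta\cup\rho$ contains
  or contradicts every member of every family. In that case we show that
  every literal of $C$ that $\beta$ does not refute is verified by $\beta$.
  For elementary literals this is immediate.

  Consider a literal that is a function of $(a_1+\dots+a_{i-1},a_i)$ in a
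  line $g$. Suppose that it is true under an extension $\alpha$ of $\beta$
  satisfying the pieces of $g$. Let $P$ be the piece containing $a_i$, let
  $S$ be the set of variables of its free and irregular terms, and let
  $\tau$ be the restriction of $\alpha$ to $S$. By Lemma~\ref{lem:scan},
  $|S|\le(2\gamma+B)+2\gamma=\kappa$. The value of the literal is determined
  by the terms of $P$ together with either of the two cuts delimiting $P$.
  Hence $\tau$ verifies it.

  Choose $W$ with $W\cap\var(g)=S$. Assume that $P$ comes from the left scan
  and starts at the cut $(i_0,\sigma)$. We check that
  $(g,\tau,\textsf{right})$ is a trigger. Any $\rho'$ as above fixes the same
  terms of $g$ as $\rho$, to the same values, and possibly some further
  terms of $P$. This has two consequences.
  \begin{itemize}
  \item The left scan for $\rho'$ still reaches $(i_0,\sigma)$.
  \item Positions that are quiet for $\rho'$ are quiet for $\rho$. So the
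    meeting point for $\rho'$ and the coin \textsf{right} is at least the
    actual meeting point, which exceeds $i_0$.
  \end{itemize}
  The new pieces therefore still imply the cut $(i_0,\sigma)$. The terms of
  $P$ have the same values under $\tau\cup\rho'$ as under $\alpha$, so $\tau$
  still verifies the literal. If $P$ comes from the right scan, the same
  argument applies with \textsf{left} and the cut at the right end of $P$.

  Thus $\tau$ is a member of one of the families. It is not contradicted by
  $\beta\cup\rho$, as $\alpha$ extends both. So it is contained in
  $\beta\cup\rho$, and $\beta$ verifies the literal.
\end{proof}

\subsection{Walking up the refutation}\label{sec:walk}

\begin{proof}[Proof of Theorem~\ref{th:counting}]
  Assume that a refutation has fewer than $2^{n^{\delta/2}}$ clauses. By
  Lemma~\ref{lem:trees} and a union bound, we can fix a good $\rho$ and coins
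  such that every clause of the refutation is decided by a tree of depth at
  most $h$. For large $n$ we have $2h+4D\le r/2$. In particular a line has at
  most $r/2$ pieces, so a consistent assignment cannot both verify and refute
  a literal.

  We walk from the empty clause towards the clauses of $\Phi$, maintaining a
  consistent $\beta$, with $|\beta|\le h$, that refutes all literals of the
  current clause. Initially $\beta$ is empty.

  Suppose that the current clause was obtained by resolving on $z$. By
  Lemma~\ref{lem:ext}, extend $\beta$ consistently to the at most $4D$
  variables on which the wire of $z$ depends. The result refutes all
  literals of one of the two premisses, say $C$. Extend it further, still
  consistently, along the tree of $C$ until a branch $\beta'$ is completed.
  This branch cannot verify a literal of $C$, so it refutes all of them. It
  is consistent and $|\beta'|\le h$, so we continue with $C$ and $\beta'$.

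  We end at a clause of $\Phi$. Let $g$ be the line that the interpretation
  provides for it. Some extension of $\beta$ satisfies the pieces of $g$. It
  satisfies $g$, hence the clause, although $\beta$ refutes every literal of
  that clause. This is a contradiction.
\end{proof}

\section{A counting system inside a product of polynomials}\label{sec:poly}

We now construct polynomials $X=\sum X_pz^p$ and $Y=\sum Y_bz^b$ whose
coefficients have the form $0$, $1$, $u$ or $1-u$. A \emph{row} is an
exponent $b$ such that $Y_b$ is not the constant $0$. \emph{Column} $c$ is
the list of the \emph{terms} $X_{c-b}Y_b$ in which neither factor is the
constant $0$, ordered by increasing $b$. We want every column either to have
a constant sum, or to split into the lines of a counting system.

Away from the ends, we achieve this by multiplying a sparse random set of
unknowns by fixed sets of ones. Section~\ref{sec:gadget} builds a gadget for
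the ends. Section~\ref{sec:XY} assembles $X$ and $Y$, and
Section~\ref{sec:columns} analyses their columns.

Throughout, $D\ge42$ is a constant and $n$ is large. The constants in
$O(\cdot)$ may depend on $D$, but the explicit numerical constants do not.
Fix a prime $q$ with $n^{1/50}\le q\le2n^{1/50}$, and let
\[
r=q^{1/200},\qquad L=2q^2,\qquad R=L^2,\qquad v=RD(q+1),\qquad U=R(v+1).
\]

\subsection{A gadget for the ends}\label{sec:gadget}

The gadget uses three ingredients: patterns, slots and selections.

\paragraph{Patterns.}
For each of the $q^{11}$ polynomials
$f(t)=t^{13}+f_{11}t^{11}+\dots+f_1t$ over $\mathbb F_q$, with values read in
$[0,q)$, let
\[ E_f=\{\,1+t+2q\,f(t)\mid 0\le t<q\,\}\subseteq(0,L). \]
This is a variant of the Sidon sets of Erd\H os and Tur\'an~\cite{ET41}.

\begin{lemma}[Patterns overlap little]\label{lem:patterns}
  If $f\ne f'$ or $e\ne0$, then $|(E_f+e)\cap E_{f'}|\le12$.
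\end{lemma}
\begin{proof}
  A common element gives $e=(t'-t)+2q(f'(t')-f(t))$. As $|t'-t|<q$, the
  integers $e_1=t'-t$ and $e_2=f'(t')-f(t)$ are determined by $e$. So $t$ is
  a root of $f'(t+e_1)-f(t)-e_2$, which has degree at most $12$ over
  $\mathbb F_q$. If this polynomial is zero, its coefficient of $t^{12}$
  gives $e_1=0$. Then $f=f'$ and $e_2=0$, so $e=0$.
\end{proof}

\paragraph{Slots.}
Take a set of $2v+1$ integers as in Theorem~\ref{th:bc}. Split its non-zero
elements into $d_1<\dots<d_v$ and $d'_1<\dots<d'_v$, and let $d_0=d'_0=0$.
For elements of this set,
\begin{equation}\label{eq:b3}
  e_1+e_2-e_3=e'_1+e'_2-e'_3\ \text{ and }\ e_1\ne e_3
  \quad\text{imply}\quad e_1\in\{e'_1,e'_2\}.
\end{equation}
Moreover all non-zero differences are distinct. Let $Z$ be three times the
largest element, and let $c_0=UZ$. As $v=O(q^5)$, we have
$c_0=O(q^{24})=O(n^{0.48})$. The \emph{slot} of an integer $b$ is
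$\lfloor b/U\rfloor$, and its \emph{offset} is $b\bmod U$.

\paragraph{Selections.}
Give each index $i\in[1,v]$ an offset $o_i\in[0,R)$, using each offset
$D(q+1)$ times. List the indices of a given offset in increasing order, and
divide them into $D$ runs. Each run consists of one \emph{primary} index
followed by a \emph{pool} of $q$ \emph{helper} indices.

Choose sets $S_1,\dots,S_v\subseteq[1,q]$ of size $2D$ such that
\begin{equation}\label{eq:select}
  \text{any $s\le r$ of the sets $S_j$ have at most $10s$ repetitions.}
\end{equation}
Random sets have this property. Indeed, when the elements of $s$ given sets
are drawn one at a time, each has appeared before with probability at most
$2Dr/(q-2D)\le q^{-2/3}$. The failure probability is thus at most
$\sum_{s\ge1}(v\,2^{2D}q^{-20/3})^s=o(1)$. We say that an index $j$
\emph{selects}, in every pool, the helpers whose rank in that pool belongs
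to $S_j$.

\begin{definition}[The gadget]\label{def:gadget}
  Let $X^\circ=1+\sum_{i=1}^vu_i\,z^{c_0-Ud_i}$. The polynomial $Y^\circ$ has
  the following rows, a new $f$ being taken at each use of $E_f$.
  \begin{enumerate}
  \item[(a)] The \emph{low} rows, with coefficient $1$: these are $0$, the
    elements of $F=L\cdot E_f$, and $Ud_i+o_i$ for every primary $i$.
  \item[(b)] For every $j\in[1,v]$ and every low row $b<Ud_j$, the row
    $c_0-Ud_j+b$, with coefficient $1-u_j$.
  \item[(c)] For every $j\in[1,v]$ and every helper $i<j$ selected by $j$,
    the row $c_0-Ud_j+Ud_i+o_i$, with coefficient $1$.
  \item[(d)] For every row $b$ of (b) or (c), a set of $q$ rows with
    coefficient $1$. The slot of $b$ is $Z-d_j+d_i$ for a unique pair
    $0\le i<j$. The set is $b+E_f$ if $i=0$, and
    $c_0-Ud_j+Ud_i+iR+E_f$ otherwise.
  \end{enumerate}
  The \emph{chunks} are the set $F$, the sets in (d), and the sets obtained
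  by dividing the $RD$ rows $Ud_i+o_i$ into groups of $q$ consecutive ones.
  The other rows, namely $0$ and those of (b) and (c), are \emph{single}.
\end{definition}

The low rows lie in slots at most $Z/3$, and the others in slots between
$2Z/3$ and $Z-1$. The slots $Z-d_j+d_i$ are distinct for distinct pairs
$i<j$. It follows that the rows listed are distinct and lie in $[0,c_0)$,
that each chunk consists of $q$ consecutive rows, and that each single row is
immediately followed by a chunk. The number of chunks is at least $v$ and is
$O(q^{10})$, so there are enough polynomials $f$.

\begin{remark}[Roles of the rows]
  The rows $Ud_i+o_i$ bring $D$ unknowns into each of the columns
  $c_0,\dots,c_0+R-1$, after which $F$ takes over. The rows (b) cancel the
  effect of the unknowns on all the columns below $c_0$. Being unknown
  themselves, they create unwanted products in higher columns. The rows (c)
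  and (d) keep those products apart.
\end{remark}

\subsection{The two polynomials}\label{sec:XY}

Build a second gadget $(X^\bullet,Y^\bullet)$ in the same way, with new
variables, new polynomials $f$, the numbers $d'_i$ in place of $d_i$, and the
reflected patterns $L-E_f$ in place of $E_f$. Let $M$ be $\sqrt q$ times the
total number of chunks of the two gadgets. Define the integers $w$ and $m$ by
\[ M/5\le2^{w-2}<2M/5,\qquad m=\lfloor(n-1)/w\rfloor . \]
Then $w=\Theta(\log n)$ and $c_0=o(m)$.

\begin{definition}[The factors]
  Given $A\subseteq[c_0,m-3c_0]$ and new variables $\xi_p$, let
  \begin{align*}
  X(z)&=X^\circ(z)+\sum_{p\in A}\xi_p\,z^p+z^{m-2c_0}X^\bullet(1/z),\\
  Y(z)&=Y^\circ(z)+z^{2c_0}Y^\bullet(1/z).
  \end{align*}
  The chunks and single rows of $Y$ are those of the first gadget and the
  mirror images of those of the second. A \emph{window} is a set $c-K$,
  indexed by a column $c\in[0,m]$ and a chunk $K$ of $Y$.
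\end{definition}

The product $XY$ has degree $m$, and reversing both polynomials exchanges
the roles of the gadgets. Any two single rows of $Y$ have a whole chunk
between them. There are at most $n^2\le q^{100}$ windows.

\begin{lemma}[Windows overlap little]\label{lem:windows}
  Two distinct windows share at most $12$ elements.
\end{lemma}
\begin{proof}
  The chunks of $Y$ are of three sorts.
  \begin{itemize}
  \item Translates of distinct patterns $E_f$. Their positive differences are
    less than $L$.
  \item Translates of two distinct sets $L\cdot E_f$. Their positive
    differences lie in $[L,R)$.
  \item Groups of rows $Ud_i+o_i$ and their analogues in the second gadget.
    Their positive differences exceed $R$, and none occurs twice, because
    $U>2R$ and the differences of the $d_i$ and $d'_i$ are distinct.
  \end{itemize}
  For two chunks of the first sort, or two of the second, apply
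  Lemma~\ref{lem:patterns}. In all other cases the windows share at most one
  element.
\end{proof}

\begin{lemma}[Choice of $A$]\label{lem:A}
  There is $A\subseteq[c_0,m-3c_0]$ such that
  \begin{enumerate}
  \item every window contains at most $(1+o(1))\sqrt q$ elements of $A$, and
    at least $(1-o(1))\sqrt q$ if it is included in $[c_0,m-3c_0]$;
  \item for any $s\le2r$ windows, their intersections with $A$ have at most
    $2012\,s$ repetitions.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put each element in $A$ independently with probability $q^{-1/2}$. Point~1
  holds with probability $1-o(1)$ by the Chernoff bound. For point~2 it is
  enough to show that, in every non-empty set of at most $2r$ windows, one
  window shares at most $2012$ elements of $A$ with the others. The windows
  can then be removed one at a time.

  Suppose that a list of at most $2r$ windows violates this. Let $P$ be the
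  set of elements of $A$ lying in at least two of them, and let $t=|P|\ge1$.
  We show that $P$ has a short description.

  Call a window \emph{useful} if it is the first or the second in the list to
  contain some element of $P$. There are $2t$ such incidences, and so at most
  $2t$ useful windows. Call a useful window \emph{fresh} if at most $12$ of
  its elements in $P$ lie in two earlier windows. A fresh window accounts for
  more than $2000$ of the incidences, so there are at most $t/1000$ fresh
  windows.

  By Lemma~\ref{lem:windows}, the pairwise intersections of at most $2r$
  windows contain at most $\mu=24r^2$ elements in total. A useful window that
  is not fresh contains $13$ elements, each lying in two earlier useful
  windows, and it is the only window through those $13$ elements. So there
  are at most $\mu^{13}$ possibilities for it, given the earlier useful
  windows. Once all useful windows are known, there are at most $\mu^t$
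  possibilities for $P$. Finally, there are at most $8^t$ ways to say how many
  useful windows there are and which are fresh.

  Hence $P$ belongs to a family, independent of $A$, of at most
  \[ 8^t\cdot q^{100t/1000}\cdot\mu^{26t}\cdot\mu^t=\bigl(O(q^{0.37})\bigr)^t \]
  sets of size $t$. Each is included in $A$ with probability at most
  $q^{-t/2}$. Summing over $t\ge1$ gives a failure probability of $o(1)$.
\end{proof}

We fix such a set $A$.

\subsection{The columns of the product}\label{sec:columns}

Column $c$ is a \emph{middle} column if $c_0\le c\le m-c_0$, and an
\emph{outer} column otherwise. Let $M_c$ be its number of terms.

\begin{lemma}[Outer columns]\label{lem:outer}
  An outer column involves at most one variable, and its sum is identically
  $0$ or identically $1$. Columns $0$ and $m$ have sum $1$.
\end{lemma}
\begin{proof}
  By symmetry, take $c<c_0$. Besides $1\cdot Y_c$, the only possible terms are
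  of the form $u_jY_b$ with $b=c-c_0+Ud_j<Ud_j$. Such a row $b$ is low, so $c$
  is the row that item (b) of Definition~\ref{def:gadget} associates with
  $(j,b)$. There is at most one such pair. If there is one, the column
  consists of $u_j$ and $1-u_j$. If there is none, $Y_c$ is a constant.
  Finally $X_0=Y_0=1$.
\end{proof}

\begin{lemma}[Lengths of middle columns]\label{lem:length}
  Every middle column has $D\le M_c\le(1+o(1))M$. If $3c_0\le c\le m-3c_0$,
  then $M_c=(1+o(1))M$.
\end{lemma}
\begin{proof}
  For $0\le o<R$, column $c_0+o$ contains $u_i$ for the $D$ primaries $i$ of
  offset $o$. For $c_0+R\le c\le m-3c_0$, the window $c-F$ is included in
  $[c_0,m-3c_0]$, and so provides more than $D$ terms. These columns and their
  mirror images are all the middle columns.

  The single rows and the $2v+2$ coefficients of $X$ that come from the
  gadgets contribute $o(M)$ terms to any column. The remaining statements
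  follow from Lemma~\ref{lem:A}.1, since all windows of column $c$ are included
  in $[c_0,m-3c_0]$ when $3c_0\le c\le m-3c_0$.
\end{proof}

Divide each middle column into \emph{segments} of at least $D$ and fewer than
$2D$ consecutive terms.

\begin{definition}[Main and stray terms]
  The \emph{main} terms of the middle columns are
  \begin{enumerate}
  \item[(i)] the terms $\xi_p\cdot1$ whose row belongs to a chunk;
  \item[(ii)] the terms $u_i\cdot1$ in column $c_0+o_i$, for $i$ primary;
  \item[(iii)] the terms $u_i\cdot1$ in column $2c_0-Ud_j+o_i$, for a helper
    $i<j$ selected by $j$;
  \end{enumerate}
  together with the analogues of (ii) and (iii) for the second gadget. All
  other terms are \emph{stray}.
\end{definition}

\begin{lemma}[Stray terms are scattered]\label{lem:stray}
  A segment contains at most $23$ stray terms.
\end{lemma}
\begin{proof}
  Let $c$ be its column. The lowest and highest coefficients of $X$ contribute
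  at most $2$ terms.

  Consider two terms of the column of the form $\xi_pY_b$ with $b$ single.
  Some chunk $K$ lies between their rows. The window $c-K$ lies between two
  elements of $A$, so it provides at least $2D$ terms between the two. Hence
  the segment contains at most $1$ term of this form.

  It remains to show that the variables of each gadget contribute at most $10$
  stray terms as coefficients of $X$. By symmetry we consider the terms
  $u_tY_b$ of the first gadget, where $b=c-c_0+Ud_t$. The row $b$ is a low or a
  non-low row, of the first or of the second gadget. In these four cases,
  comparing slots shows that $c$ determines, respectively,
  \[
  d_t-d_i,\qquad d_t+d_j-d_i,\qquad d_t+d'_i,\qquad d_t+d'_i-d'_j ,
  \]
  where $i\ge0$ and $j>i$ describe the slot of the row in its own gadget. By
  \eqref{eq:b3}, each case allows at most two values of $t$, unless we are in
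  one of the first two cases with $t=i$. This accounts for at most $8$ terms.

  In the first case with $t=i$, the term is a main term of type (ii). In the
  second case with $t=i$, column $c$ has slot $2Z-d_j$, which determines $j$,
  and it has the same offset $o$ as $b$.
  \begin{itemize}
  \item If $o\ge R$, then $b$ belongs to a set of item (d), and
    $i=\lfloor o/R\rfloor$. This gives at most $1$ term.
  \item If $o<R$, then $b$ comes from item (b) or (c), and $o_i=o$. For a
    helper $i$, the term is a main term of type (iii). For a primary $i$, it is
    the stray term $u_i(1-u_j)$. Two such stray terms are separated by the $2D$
    main terms that $j$ selects in a pool, so the segment contains at most $1$
    of them.
  \end{itemize}
  The total is at most $2+1+2(8+1+1)=23$.
\end{proof}

\begin{lemma}[Expansion]\label{lem:expansion}
  In any $s\le r$ segments, at most $9000\,s$ terms are not private.
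\end{lemma}
\begin{proof}
  We first count the repetitions among the variables of the main terms.

  The terms of type (i) in a segment come from at most two windows. Indeed, if
  there were three, the middle one would lie between two elements of $A$ and
  provide at least $2D$ terms. A window and an element of it determine at most
  one term, so Lemma~\ref{lem:A}.2 gives at most $4024\,s$ repetitions.

  Terms of type (ii) have no repetitions.

  The terms of type (iii) in a segment come from at most two pools, for the
  same reason as above. For a given pool, different columns correspond to
  different indices $j$. So \eqref{eq:select} gives at most $20\,s$
  repetitions over all pools.

  There are thus at most $4044\,s$ repetitions, and at most $8088\,s$ main terms
  share their variable with another main term. By Lemma~\ref{lem:stray} there
  are at most $23\,s$ stray terms, and their variables occur in at most $46\,s$
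  further main terms. All remaining terms are private.
\end{proof}

\section{Back to the multiplier}\label{sec:back}

We now take $\gamma=9000$ and $\delta=10^{-4}$, so that $r\ge n^\delta$. Let
$D$ be given by Theorem~\ref{th:counting}, and carry out the construction of
Section~\ref{sec:poly} with this $D$. It remains to choose $N$, and to
evaluate $X$ and $Y$ at $z=2^w$.

\begin{definition}[Admissible numbers]
  A number $N=\sum_{c=0}^mN_c\,2^{wc}$ is \emph{admissible} if
  \begin{itemize}
  \item for outer columns, $N_c$ is the constant sum given by
    Lemma~\ref{lem:outer};
  \item for $3c_0\le c\le m-3c_0$, we have $2^{w-2}\le N_c<2^{w-1}$;
  \item for the other middle columns, $N_c=\lfloor M_c/4\rfloor$.
  \end{itemize}
\end{definition}

An admissible number has $\nu=wm+1\le n$ bits. By Lemma~\ref{lem:length} and
the choice of $w$, every $N_c$ is below $2^{w-1}$, and in middle columns the
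ratio $\theta_c=N_c/M_c$ lies between $1/6$ and $5/6$.

We turn the segment formed by terms $i+1,\dots,i'$ of column $c$ into a line
with right-hand side $\lfloor i'\theta_c\rfloor-\lfloor i\theta_c\rfloor$,
and we call $\lfloor i\theta_c\rfloor$ the \emph{base} of this line. The
right-hand side is within $1$ of $\theta_c\ell$, where $\ell=i'-i\ge42$, so it
lies between $\ell/7$ and $6\ell/7$. By Lemma~\ref{lem:expansion} the lines
form a $(\gamma,D,r)$-system. There are at most $2mM\le n^2$ of them.

\begin{lemma}[Interpreting the multiplier]\label{lem:interp}
  If $N$ is admissible, then $\Fact(N)$, together with the clauses $\neg y_j$
  for $j\ge\sqrt n$, has an interpretation in this system.
\end{lemma}
\begin{proof}
  Interpret $x_{wp}$ as $X_p$, $y_{wb}$ as $Y_b$, and all other input bits as
  $0$. These wires are elementary. The leading coefficients of $X$ and $Y$ are
  $1$, which satisfies the two long clauses. As $2c_0w<\sqrt n$, the clauses
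  $\neg y_j$ hold too.

  For each $j$ and $c$, let $P_{j,c}$ be the term of column $c$ with row $b$ if
  $j=wb$ and this term exists, and let it be $0$ otherwise. We define
  $\Sigma_{j,c}$, the intended digit of the accumulator, as follows.
  \begin{itemize}
  \item If $c$ is not a middle column, $\Sigma_{j,c}$ is the sum of its terms
    with $wb<j$.
  \item If $c$ is a middle column and has a term with $wb\ge j$, let the first
    such term be the term $a_i$ of the line $g$. Then $\Sigma_{j,c}$ is the base
    of $g$ plus $a_1+\dots+a_{i-1}$.
  \item Otherwise $\Sigma_{j,c}=N_c$.
  \end{itemize}
  For $wc\le k<w(c+1)$, interpret $\ws_{j,k}$ and $\wq_{j,k}$ as the bits of
  $\Sigma_{j,c}$ and of $P_{j,c}$. Interpret $\wc_{j,k}$ as the carries in the
  binary addition of these two numbers, and the extra variables of the cells
  by their definitions. Under every assignment we have
  $\Sigma_{j,c}+P_{j,c}\le N_c+2D<2^w$. So no carry leaves the digit, in
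  agreement with $\wc_{j,w(c+1)}=0$.

  In the first case these wires are elementary, by Lemma~\ref{lem:outer}. In the
  second they are attached to $g$, as $P_{j,c}$ is $a_i$ or $0$. In the third
  they are constant. We regard all constant wires as elementary.

  The equations $\wq_{j,k}=x_{k-j}y_j$ hold identically. So do the unit clauses
  of $\Fact(N)$, since $\Sigma_{0,c}=0$ and $\Sigma_{\nu,c}=N_c$, where $N_c=0$
  for $c>m$. The adder equations of row $j$ in digit $c$ hold whenever
  \[ \Sigma_{j+1,c}=\Sigma_{j,c}+P_{j,c}. \]
  If $P_{j,c}$ is the last term of a line $g$, then $\Sigma_{j+1,c}$ is constant
  and this equality is exactly $g$. Otherwise the equality is an identity, and
  its two sides refer to the same line, if to any. In both cases the clauses of
  each cell meet the requirement for an interpretation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Lemma~\ref{lem:interp} and Theorem~\ref{th:counting}, the bound
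  $2^{n^{\delta/2}}=2^{n^\varepsilon}$ holds for every admissible $N$.

  Being admissible amounts to having prescribed values at certain bits: all the
  bits of $O(c_0)$ digits, and the two leading bits $01$ of each remaining
  digit. The lowest bit is prescribed to be $1$. The number of prescribed bits
  is $O(wc_0+m)=O(n/\log n)$, and $\nu=n-O(\log n)$. By
  Theorem~\ref{th:bourgain}, at least $2^{n-O(n/\log n)}$ admissible numbers
  are prime.
\end{proof}

\begin{remark}[Carry-save arrays]
  The theorem also holds for the carry-save array, in which a cell passes its
  carry to the next row and a final adder merges sums and carries. Under our
  substitution the non-zero rows are at least $w$ apart. The carry created by
  adding one term moves up by one position per row, so it is absorbed before
  the next term arrives. The wires in between are again functions of a partial
  sum and a term, and the final adder only receives constants.
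\end{remark}

\section{Conclusion and further work}

On the array multiplier, the failure of clause learning to prove primality is
due to the proof system, and a better search strategy cannot repair it. A
prover that is to succeed on the primes of Theorem~\ref{th:main} needs
another encoding, or inferences beyond resolution, such as cuts on compound
formulae, new definitions, or calls to an arithmetic decision procedure.

The result leaves several questions open.
\begin{itemize}
\item We have not optimised $\varepsilon$, and the method is far from the
  bound $2^{\Omega(n)}$ that would match trial division.
\item The theorem covers many primes, but a vanishing proportion of them. The
  gadgets need prescribed bits at both ends of $N$, and we do not know how to
  treat a random prime.
\item The proof uses the fact that partial products are accumulated one after
  the other. It does not cover Wallace trees or Karatsuba multipliers.
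\item The theorem bounds the cost of excluding factors. It says nothing about
  a solver that guesses the factors of a composite number.
\end{itemize}

\end{document}
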